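# Anomalous thermodynamics of lattice Bose gases in optical cavities beyond the Mott-insulator limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Bose–Hubbard model with cavity-mediated infinite-range interaction in the thermodynamic limit, without approximating the hopping. We prove that for every dimension, hopping amplitude and positive temperature there are couplings for which both the canonical and the grand canonical ensemble exist and are inequivalent in infinitely many windows of filling. At unit filling we prove inequivalence at small nonzero hopping for temperatures up to the on-site energy, and negative compressibility at any hopping for strong cavity coupling. We also determine the asymptotic charge density wave (CDW) boundary at large integer filling and weak hopping. It is reentrant: heating destroys the order and then restores it. By contrast, the reentrant transition previously reported at zero hopping and unit filling is absent, at the reported parameters, in the thermodynamic limit.

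---

Photons in an optical cavity couple all atoms of a lattice gas with a strength that does not decay with distance [1]. The energy of such a gas is not additive. Its free energy therefore need not be convex, and different statistical ensembles can describe different states [2].

He and Yi [3] examined these effects at zero hopping and unit filling. From a calculation on 84 sites, they reported negative compressibility, inequivalence of the canonical and grand canonical (GC) ensembles, and a CDW phase that revives on heating. With hopping, ground-state quantum Monte Carlo simulations found a negative slope of the density against the chemical potential near half filling [4], and mean-field theory gives density jumps [5]. Order enhanced by heating is known for the ideal gas in a cavity [6], and simulations of interacting lattice models report thermal crystallization [7]. To our knowledge, none of these anomalies has been proved for the interacting gas with hopping. Nor was it known whether inequivalence survives strong tunneling and high temperature, both of which blur the discreteness of the occupations.

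In this work we treat the full Hamiltonian in the thermodynamic limit and find the following.

(i) *Negative compressibility and ensemble inequivalence occur at every hopping and temperature.* The free energy has a part that oscillates with the filling, and we bound its amplitude from below (Theorem 1). We also establish both anomalies at unit filling (Theorem 2).

(ii) *Hopping produces a reentrant transition.* We give its boundary in closed form at large integer filling (Theorem 3). Elementary bounds exclude the zero-hopping transition at the point reported in Ref. [3] (Proposition 4).

All proofs are in the Supplemental Material. The decimals quoted are evaluations of explicit formulas.

*Model and reduction to an additive system.*—Consider a $d$-dimensional cubic box with even side, open boundaries and $L$ sites, and let $z=2d$. The Hamiltonian is [1]

$$
H=K+\frac{U_s}{2}\sum_i n_i(n_i-1)-\frac{U_l}{L}M^2,\qquad K=-J\sum_{\langle ij\rangle}(b_i^\dagger b_j+{\rm H.c.}).\tag{1}
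$$

Here $J\ge0$, and $M=N_e-N_o$ is the imbalance between the even and odd sublattices. We set $U_s=k_B=1$, $u=U_l/U_s>0$ and $\beta=1/T$. We also add $N/2$ to $H$. This only shifts the chemical potential, and it turns the on-site term into $\frac12\sum_i n_i^2$.

Let $f(\rho)$ be the canonical free energy per site as $L\to\infty$ with $N/L\to\rho>0$. Let $P(\mu_e,\mu_o)$ be the pressure of the ordinary Bose–Hubbard model with sublattice chemical potentials $\mu_e,\mu_o$. The approximating Hamiltonian method [8] gives the exact formula

$$
f(\rho)=\min_{0\le h\le2u\rho}\Big[f_0(\rho,h)+\frac{h^2}{4u}\Big],\qquad
f_0(\rho,h)=\sup_\mu\big[\mu\rho-P(\mu+h,\mu-h)\big].\tag{2}
$$

Each $f_0(\cdot,h)$ is convex. Their minimum need not be, because a single field $h$ acts on the whole sample.

The free energy is concave in $u$, and its finite-volume derivative per site is $-\langle M^2\rangle/L^2$. Hence there is a threshold

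$$
u_c=\inf_{h>0}\frac{h^2}{4[f_0(\rho,0)-f_0(\rho,h)]}.\tag{3}
$$

For $u<u_c$ the gas is homogeneous, with $\langle M^2\rangle/L^2\to0$. For $u>u_c$ it is a CDW, with $\liminf\langle M^2\rangle/L^2>0$.

We also use the single-site functions

$$
\xi(\mu)=\sum_{n\ge0}e^{\beta(\mu n-n^2/2)},\qquad p=T\ln\xi,\qquad g(x)=\sup_\mu[\mu x-p(\mu)].
$$

At $J=0$ one has $P=[p(\mu_e)+p(\mu_o)]/2$, and Eq. (2) becomes

$$
f(\rho)=\min_{0\le m\le\rho}\Big[\frac{g(\rho+m)+g(\rho-m)}2-um^2\Big].\tag{4}
$$

*Negative compressibility and ensemble inequivalence.*—We call $f$ *nonconvex at* $\rho$ if $f(\rho)$ lies strictly above a chord between fillings $\rho_1<\rho<\rho_2$. At every chemical potential, the GC weight of $\rho$ is then exponentially smaller than that of $\rho_1$ or $\rho_2$. The canonical state at $\rho$ thus has no GC counterpart.

The GC sum diverges for $u>1$, where piling atoms onto one sublattice lowers the energy without bound. It converges for $u<1$, since $M^2\le(L/2)\sum_i n_i^2$. The main question is therefore whether nonconvexity occurs for $u<1$. Define

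$$
\gamma=\max_{\omega\in\{T,2T,3T,\dots\}}\frac{\omega}{z^2}\exp\Big(-2\pi^2\omega-\frac{8z^2J^2}{\omega}\Big)>0.\tag{5}
$$

**Theorem 1.** *Let $d\ge1$, $J\ge0$, $T>0$ and $u>1/2$. There is a continuous function $R$ of period 1 such that*

$$
f(\rho)=(1-u)\rho^2+R(2\rho)+o(1)\qquad(\rho\to\infty).\tag{6}
$$

*If $u\ge3/4$, then $R(\frac12)-R(0)\ge\gamma$. If $u>1-16\gamma$, then $f$ is nonconvex on an interval of fixed width around $\rho=(2k+1)/4$ for every sufficiently large integer $k$.*

At large filling almost all atoms occupy one sublattice. Virtual hops through the other turn it into a Josephson array with coupling $J^2/(2u-1)$. Phase slips make the free energy of this array depend on its offset charge, whatever the values of $J$ and $T$. As $u\to1$, the cavity cancels the background curvature $2(1-u)$ and exposes the oscillation.

The proof also shows that $R(x)+x^2/4$ is convex, so the limiting profile in Eq. (6) has no downward kinks. Its compressibility $\kappa=(\rho^2f'')^{-1}$ is therefore negative on a set of fillings of positive measure. Choosing $\omega\in[1+zJ,1+zJ+T]$ gives $\gamma\ge z^{-2}e^{-28(1+T+zJ)}$, which does not vanish as $T\to0$.

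The next result concerns fixed filling, including the unit filling of Ref. [3].

**Theorem 2.** *(a) For all $J\ge0$, $T>0$ and $\rho>0$, there are an interval around $\rho$ and a constant $C$ such that $f''\le C-2u$ on this interval, in the sense of distributions, for all large $u$.*

*(b) For every $0<T\le1$ there is an $\epsilon>0$ such that $f$ is nonconvex at $\rho=1$ whenever $1-\epsilon<u<1$ and $0\le J<\epsilon$.*

Part (a) gives negative compressibility at any hopping, at couplings where only the canonical ensemble exists. In part (b) both ensembles exist.

At $J=0$ the sign of $\kappa$ can be read off exactly. Let $v_e,v_o$ be the on-site number variances, and let $\chi_{e,o}=v_{e,o}/T=1/g''(\rho\pm m)$. Wherever the minimum in Eq. (4) is unique and nondegenerate, differentiating twice gives

$$
f''=\frac{2[1-u(\chi_e+\chi_o)]}{\chi_e+\chi_o-4u\chi_e\chi_o}.\tag{7}
$$

The denominator is positive at such a minimum. Thus $\kappa<0$ exactly when $u(v_e+v_o)>T$.

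*Reentrant phase transition.*—Let $q,q'$ be independent random integers, each with weights proportional to $e^{-\beta q^2/2}$. Let $\nu_r$ be the probability that $q'-q=r$, and define

$$
A(T)=1+\frac{\beta-3}{2}\,\nu_1-2\sum_{r\ge2}\frac{r^2}{r^2-1}\,\nu_r.\tag{8}
$$

**Theorem 3.** *Fix $d\ge1$ and $T>0$. Let $\rho\to\infty$ through integers, with $J\rho^2\to0$ and $J\ge e^{-\rho}$. Then*

$$
u_c=\tfrac12+zJ^2\,[A(T)+o(1)].\tag{9}
$$

The thermodynamic limit is taken first. Equation (9) is the equilibrium boundary, obtained by comparing all values of $h$ in Eq. (3).

The function $A$ is not monotonic. As $T\to0$, $\nu_1\sim2e^{-\beta/2}$ and the sum in Eq. (8) is $O(e^{-\beta})$, so $A$ tends to 1 from above. For $T\ge1/3$, Eq. (8) gives $A<1$. In particular,

$$
A(\tfrac1{12})\simeq1.02,\qquad A(\tfrac16)\simeq1.12,\qquad A(\tfrac12)\simeq0.72.
$$

Take any sufficiently large integer $\rho$, together with $J=\rho^{-3}$ and $u=\frac12+1.07zJ^2$. This one system is **a CDW at $T=1/12$, homogeneous at $T=1/6$, and a CDW again at $T=1/2$.**

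The mechanism is kinetic. At $u=1/2$ and $J=0$, the patterns $(\rho+k,\rho-k)$ have equal energy and, unless one sublattice is nearly empty, almost equal entropy. Hopping lifts this degeneracy in favor of $k=0$. Gentle heating strengthens that preference by creating mobile particles and holes. Further heating suppresses the kinetic gain, and the cavity restores the order.

The situation at zero hopping and unit filling is different. Put $\vartheta_0=\sum_{n\in\mathbb Z}e^{-\beta n^2/2}$.

**Proposition 4.** *For $J=0$ and $\rho=1$,*

$$
u_c\le\min\Big\{\frac12+\frac T2\ln\vartheta_0,\ \frac T4\big(2+e^{\beta/2}\big)\Big\}.\tag{10}
$$

*In particular, at $u=0.65$ the gas is a CDW for all $0<T\le0.6$.*

Reference [3] reports a homogeneous interval ending at $T\simeq0.541$ for this coupling. That interval does not exist in the thermodynamic limit. We have not identified the origin of the discrepancy, and we do not exclude reentrance at $J=0$ for other parameters.

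*Experimental observability.*—Our results depend on the particle number only through $\lim N/L$, so subextensive fluctuations between runs do not affect them. The light leaving the cavity measures $\langle M^2\rangle$ [1], and integrating it over $u$ gives the cavity contribution to $f$. At negligible hopping, Eq. (7) gives the sign of $\kappa$ from site-resolved number variances.

The reentrant window is narrow, with a width of about $0.1\,zJ^2/U_s$ in $U_l$. The bound (5) is not sharp. We have also not made explicit the smallest fillings covered by Theorems 1 and 3, or the constants in Theorem 2. Parameters for a particular experiment would need further quantitative work.

*Conclusion.*—Ensemble inequivalence and negative compressibility of lattice bosons in a cavity are not confined to the Mott-insulator limit. They occur at every hopping amplitude and positive temperature, in every dimension. Reentrant CDW order also exists in the thermodynamic limit, driven at large integer filling by the nonmonotonic temperature dependence of the kinetic free energy. Finding the lowest filling at which this mechanism operates remains open.

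---

# Supplemental Material

## I. Reduction of the canonical partition function

We use two elementary facts throughout. First, $\pm K\le zJN$. Second, the $N$-particle space has dimension at most $[e(1+N/L)]^L$, so the entropy per site is at most $\sigma=1+\ln(1+\rho)$.

*The additive model.* Let $H_h=K+\frac12\sum_i n_i^2-hM$, with canonical free energy $F_0(h)$. Use products of Gibbs states of sub-boxes as trial states, leaving leftover sites empty. Hopping between boxes has zero expectation in these states. The finite-volume pressures therefore satisfy $P=\lim P_L=\sup P_L$.

The bound $F_0\ge\mu N-LP_L$ is immediate. Conversely, in a product of boxes of fixed size $L'$, the particle numbers are independent. Choose $\mu$ so that their total has mean $N$. The local limit theorem then gives
$$\limsup F_0/L\le\sup_\mu[\mu\rho-P_{L'}(\mu+h,\mu-h)].$$
Letting $L'\to\infty$ proves the second formula in Eq. (2). Since $F_0/L$ is even and $(N/L)$-Lipschitz in $h$, the convergence is locally uniform in $h$.

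*The cavity term.* For every $h$,

$$
H=H_h+\frac{Lh^2}{4u}-\frac uL\Big(M-\frac{Lh}{2u}\Big)^2.
$$

Dropping the last term gives "$\le$" in Eq. (2).

For the reverse inequality we use IMS localization in $M$. Let $\zeta(x)=\cos(\pi x/2)$ for $|x|\le1$ and zero otherwise. The operators $\zeta_k=\zeta(M/\sqrt L-k)$ satisfy $\sum_k\zeta_k^2=1$. A hop changes $M$ by 2. Each Fock-basis matrix element of $K-\sum_k\zeta_kK\zeta_k$ is thus that of $K$ times $\frac12\sum_k[\zeta_k(M)-\zeta_k(M')]^2=O(1/L)$. The elements of $K$ all have one sign, so this operator has norm $O(1)$. With $h_k=2uk/\sqrt L$ we obtain

$$
H\ge\sum_k\zeta_k\Big(H_{h_k}+\frac{Lh_k^2}{4u}\Big)\zeta_k-O(1).
$$

The sum is the compression of a direct sum of $O(\sqrt L)$ operators by the isometry $\psi\mapsto(\zeta_k\psi)_k$. The min–max principle gives $F\ge\min_k[F_0(h_k)+Lh_k^2/4u]-O(\ln L)$. Evenness and the Lipschitz bound restrict the minimum to $0\le h\le2u\rho$. This proves Eq. (2).

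Putting $h=2u\rho+s$ and $a=\mu+h$, we can rewrite it as

$$
f(\rho)+u\rho^2=\min_s\Big[\frac{s^2}{4u}+\Phi_s(\rho)\Big],\qquad
\Phi_s(\rho)=\sup_a\big[a\rho-P(a,a-4u\rho-2s)\big].\tag{S1}
$$

*Elementary bounds.* We have

$$
f|_{J=0}-zJ\rho\le f\le f|_{J=0},\qquad f(\rho)\le(1-u)\rho^2+\tfrac1{16}.\tag{S2}
$$

The upper bounds use trial states diagonal in the occupations. For the last one, place all atoms on even sites, with occupations differing by at most one.

By Poisson summation,

$$
\vartheta(\mu)\equiv\sum_{n\in\mathbb Z}e^{-\beta(n-\mu)^2/2}=\sqrt{2\pi T}\sum_{w\in\mathbb Z}e^{-2\pi^2Tw^2}\cos2\pi w\mu.
$$

This function attains its maximum $\vartheta_0$ exactly at the integers, where $\vartheta''<0$. Consequently

$$
p(\mu)\le\tfrac12\mu^2+T\ln\vartheta(\mu),\qquad g(x)\ge\tfrac12x^2-T\ln\vartheta_0.\tag{S3}
$$

## II. Free energy at large filling: proof of Theorem 1

The rotor description of lattice bosons and its winding-number representation are standard [9]. Here we need a controlled limit and a lower bound on the effect of the windings.

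Put $E=J^2/(2u-1)$. With integer charges $q_j=-i\partial/\partial\varphi_j$ on the even sites, define

$$
H_{\rm rot}(\alpha)=\frac12\sum_{j\ \rm even}(q_j-\alpha)^2-E\sum_{i\ \rm odd}\Big|\sum_{j\sim i}e^{i\varphi_j}\Big|^2.
$$

Let $Z_{\rm rot}(\alpha)$ be its partition function and $Q_L=(T/L)\ln Z_{\rm rot}$. The function $Q_L$ is even, has period 1 and is bounded uniformly in $L$. Moreover, $\alpha^2/4+Q_L(\alpha)$ is convex.

**Lemma S1.** *The limit $Q=\lim Q_L$ exists. If $a,\Delta\to\infty$ with $a/\Delta\to1/(2u-1)$, then $W(a,\Delta)\equiv P(a,-\Delta)-a^2/4$ satisfies $W-Q(a)\to0$.*

*Proof.* Passing to subsequences, assume $a-a_0\to\alpha$ with integers $a_0$, and put $q_j=n_j-a_0$. With $B_i=\sum_{j\sim i}b_j$, the quantity $W$ is the pressure of

$$
\mathcal H=\frac12\sum_{j\ \rm even}(n_j-a)^2+\sum_{i\ \rm odd}\Big[\frac{n_i^2}2+\Delta n_i-J(b_i^\dagger B_i+B_i^\dagger b_i)\Big].
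$$

For an upper bound on $W$, fix a small $\varepsilon>0$, drop $n_i^2/2$, and set $\Delta'=(1-\varepsilon)\Delta$. Completing the square gives

$$
\Delta'n_i-J(b_i^\dagger B_i+B_i^\dagger b_i)\ge-\frac{J^2}{\Delta'}B_i^\dagger B_i.\tag{S4}
$$

The remaining term $\varepsilon\Delta N_o$ contributes a vanishing pressure. Next, $b_j=e^{-i\varphi_j}\sqrt{n_j}$ and $|\sqrt n-\sqrt a|\le|n-a|/\sqrt a$. Hence

$$
\|B_i\psi\|^2\le(1+\varepsilon)a\Big\|\sum_{j\sim i}e^{-i\varphi_j}\psi\Big\|^2+\frac{(1+\varepsilon^{-1})z}{a}\sum_{j\sim i}\|(n_j-a)\psi\|^2.
$$

For large $a$, the last term is absorbed by reducing the charging energy by a factor $1-\varepsilon$. Removing the constraint $n_j\ge0$ can only increase the trace.

Apart from an explicit constant, the rotor pressure is convex in the coefficients of $\sum q_j^2$, $\sum q_j$ and the potential. It is locally bounded uniformly in $L$, and hence equicontinuous in these coefficients. Letting $\varepsilon\to0$ gives $\limsup W\le\liminf_LQ_L(\alpha)$.

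For a lower bound, fix a box. To each rotor vector $\psi$ of finite support in the charges, associate

$$
\Psi=\Big(1+\frac J\Delta\sum_{i\ \rm odd}b_i^\dagger B_i\Big)\psi\otimes|0\rangle_{\rm odd}.
$$

The correction has squared norm $O(1/\Delta)$. In $\langle\Psi,\mathcal H\Psi'\rangle$, the odd-site energy and the hopping contribute $1+o(1)$ and $-2$ times $(J^2/\Delta)\sum_i\langle B_i\psi,B_i\psi'\rangle$, respectively. Thus $\langle\Psi,\mathcal H\Psi'\rangle\to\langle\psi,H_{\rm rot}(\alpha)\psi'\rangle$. These vectors $\psi$ form a core. The min–max principle and $P\ge P_L$ give $\liminf W\ge\sup_LQ_L(\alpha)$. The two bounds prove both claims. ∎

**Lemma S2.** *For every $\omega\in\{T,2T,\dots\}$, $Q(0)-Q(\frac12)\ge\omega\eta/z^2$, where $\eta=\exp(-2\pi^2\omega-4z^2E/\omega)$.*

*Proof.* The Feynman–Kac formula gives $Z_{\rm rot}(\frac12)/Z_{\rm rot}(0)=\langle(-1)^{\mathcal W}\rangle$. The average is over the positive measure on phase paths at $\alpha=0$, and $\mathcal W$ is their total winding number.

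Choose a set $I$ of even sites, no two of which have a common neighbor. A greedy choice gives $|I|\ge L/(2z^2)$. Cut $[0,\beta]$ into $\beta\omega$ slices of length $1/\omega$. Condition on all paths outside $I$, and on the phases modulo $2\pi$ of the sites in $I$ at the ends of the slices. The remaining $\beta\omega|I|$ path segments are independent. Each has an increment $y_0+2\pi w$ with $y_0$ fixed, and $\mathcal W$ is the sum of these integers $w$ plus a constant.

Without the potential, an increment $y$ has weight $e^{-\omega y^2/2}$. We have

$$
e^{-\omega(y+2\pi)^2/2}+e^{-\omega(y-2\pi)^2/2}\ge2e^{-2\pi^2\omega}e^{-\omega y^2/2}.
$$

Summing over one parity of $w$ shows that each parity has at least $e^{-2\pi^2\omega}$ times the weight of the other. The part of the potential that depends on a given phase is at most $2z^2E$ in modulus. With it included, the ratio is still at least $\eta$.

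Each segment therefore obeys $|\langle(-1)^w\rangle|\le(1-\eta)/(1+\eta)\le e^{-2\eta}$. Multiplying gives $Z_{\rm rot}(\frac12)/Z_{\rm rot}(0)\le e^{-\beta\omega\eta L/z^2}$. ∎

*Location of the minimum.* For $h\ge0$, the inequality $\sum_in_i^2\ge(N^2+M^2)/L$ gives

$$
f_0+\frac{h^2}{4u}\ge(1-u)\rho^2+\min_{0\le m\le\rho}\Big[(u-\tfrac12)(\rho^2-m^2)+\frac{(h-2um)^2}{4u}\Big]-zJ\rho-T\sigma.
$$

Comparison with Eq. (S2) forces $\rho-m=O(1)$ and $h-2um=O(\sqrt\rho)$ at the minimum. Only $s=O(\sqrt\rho)$ therefore matters in Eq. (S1). For such $s$, with $\Delta=4u\rho+2s-a$,

$$
\Phi_s(\rho)-\rho^2=\sup_a\big[-\tfrac14(a-2\rho)^2-W(a,\Delta)\big].
$$

For $a<0$ the bracket is at most $-\rho^2$, because $P\ge0$. For $a\ge0$, a single Fock state gives $W\ge-1/16$. At $a=2\rho$ the bracket is bounded, by Lemma S1. We may thus restrict to $a=2\rho+O(1)$, where Lemma S1 applies uniformly. Minimizing over $s$ yields Eq. (6), with

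$$
R(x)=\max_a\big[-\tfrac14(a-x)^2-Q(a)\big].
$$

This function has period 1, and $R(x)+x^2/4$ is a maximum of linear functions.

*Nonconvexity.* Since $a^2/4+Q(a)$ is even and convex, $R(0)=-Q(0)$. Also $R(\frac12)\ge-Q(\frac12)$. For $u\ge3/4$ we have $E\le2J^2$, so Lemma S2 gives $R(\frac12)-R(0)\ge\gamma$.

Equation (5) implies $16\gamma<1/4$, so $u>1-16\gamma$ ensures $u>3/4$. At $\rho=(2k+1)/4$,

$$
f(\rho)-\tfrac12\big[f(\rho-\tfrac14)+f(\rho+\tfrac14)\big]\ge\gamma-\frac{1-u}{16}+o(1),
$$

which is positive for large $k$. By Eq. (6) and the continuity of $R$, $f$ lies above the same chord on an interval whose width does not depend on $k$. ∎

## III. Compressibility at fixed filling: proof of Theorem 2

Cluster expansions for the Bose–Hubbard model are known [10]. We need a version that is uniform in large chemical potentials.

For a finite set $X$ of sites, let $Z_X$ be the GC partition function of the additive model, with a separate complex hopping amplitude on each bond. We estimate it by the matrix inequality $|{\rm tr}\,e^Y|\le{\rm tr}\,e^{(Y+Y^\dagger)/2}$ [12], applied at each particle number.

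**Lemma S3.** *Suppose that, on a set of pairs $(\mu_e,\mu_o)$, $\xi(\mu_i)\ne0$ and*

$$
|Z_X|\le C_0^{|X|}\prod_{i\in X}|\xi(\mu_i)|\tag{S5}
$$

*for all $X$ and all amplitudes of modulus at most $J_0$, with $C_0\ge1$. Then, for $J/J_0$ small,*

$$
P=\tfrac12[p(\mu_e)+p(\mu_o)]+S+O(J^4/J_0^4),\qquad S=O(J^2/J_0^2),
$$

*with constants depending only on $C_0,T,d$. The second-order term is*

$$
S=\frac{z\beta J^2}2\int_0^1G_{\mu_e}(t)G_{\mu_o}(1-t)\,dt,\qquad G_\mu(t)=\big\langle n\,e^{\beta t(n-\mu-1/2)}\big\rangle_\mu,\tag{S6}
$$

*where $\langle\cdot\rangle_\mu$ is the single-site average. If the set is a complex domain containing real points, $S$ and the remainder are holomorphic on it, with the same bounds.*

*Proof.* For a connected set $\mathcal B$ of bonds with site set $X$, expand $Z_X/\prod_{i\in X}\xi(\mu_i)$ in the amplitudes. Let $w(\mathcal B)$ be the sum of the terms that contain every bond of $\mathcal B$ and no other. Cauchy's estimate and $|X|\le2|\mathcal B|$ give

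$$
|w(\mathcal B)|\le\big[C_0^2|J|/(J_0-|J|)\big]^{|\mathcal B|}.
$$

Traces over disjoint sets factorize. Hence $Z/Z|_{J=0}$ is the sum of $\prod w(\mathcal B)$ over all families of site-disjoint sets.

The Kotecký–Preiss theorem [11] applies if $\sum_{\mathcal B:\,i\in X}|w(\mathcal B)|e^{|X|}\le1$ for every site $i$. It then states that this sum has a holomorphic logarithm of modulus at most $L$. At most $z^{2k}$ connected sets of $k$ bonds touch a given site, so the condition holds for complex $|J|\le cJ_0$.

The logarithm is even in $J$, by the map $b_i\to-b_i$ on odd sites. Cauchy's estimate in $J$ gives the stated bounds, and Vitali's theorem gives the limit $L\to\infty$. Second-order Dyson expansion contributes $\beta^2J^2\int_0^1G_{\mu_e}(t)G_{\mu_o}(1-t)\,dt$ per bond to $\ln Z$. There are $z/2$ bonds per site, which gives Eq. (S6). ∎

*Part (a).* For $h\ge0$ we have $\Phi_s=f_0+h\rho\ge-zJ\rho-T\sigma$. By Eq. (S2), the minimum in Eq. (S1) may then be restricted to $|s|\le C\sqrt u$, uniformly for fillings $\rho'$ near $\rho$.

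Define $a_*$ by $p'(a_*)=2\rho$. Take $\mu_e=a$ in a small complex disk around $a_*$, ${\rm Re}\,\mu_o<-u\rho$, and $J_0=\sqrt u$. Complete the square as in Eq. (S4), with $\Delta'=u\rho$. This bounds $|Z_X|$ by a factor $\xi({\rm Re}\,a+z^2/\rho)$ per even site and $\xi(0)$ per odd site. Also $|\xi(a)|$ is bounded below, and $\xi(\mu_o)=1+O(e^{-\beta u\rho})$. Thus Eq. (S5) holds with $C_0$ independent of $u$, and

$$
P(a,a-4u\rho'-2s)=\tfrac12p(a)+O(1/u).
$$

This holds uniformly in $s$ on a fixed complex neighborhood of $(a,\rho')=(a_*,\rho)$. It may therefore be differentiated in $a$ and $\rho'$.

The function maximized in $\Phi_s$ is concave in $a$, so its stationary point near $a_*$ is its global maximum. Since $p''>0$, the implicit function theorem gives $\Phi_s''(\rho')\to2g''(2\rho')$ as $u\to\infty$, uniformly in $s$ and $\rho'$. Hence all the functions $\Phi_s(\rho')-C\rho'^2/2$ are concave for one constant $C$. A minimum of concave functions is concave, so Eq. (S1) gives $f''\le C-2u$. ∎

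*Part (b).* We first show that $f(1)>-p(0)$ at $J=0$ and $u=1$. Put $x=1-m$ in Eq. (4) and apply Eq. (S3) to $g(2-x)$:

$$
2f(1)\ge-T\ln\vartheta_0+\min_{0\le x\le1}\big[g(x)+2x-\tfrac32x^2\big].
$$

The polynomial $2x-\frac32x^2$ is at least $3x/2$ on $[0,\frac13]$ and at least $1/2$ on $[\frac13,1]$. The minimum is thus at least $-\max\{p(-\frac32),\,p(0)-\frac12\}$. Since $\xi(0)=(1+\vartheta_0)/2$, it suffices to show that both entries are smaller than

$$
2p(0)-T\ln\vartheta_0=T\ln\Big[1+\frac{(\vartheta_0-1)^2}{4\vartheta_0}\Big]\ge T\ln\Big(1+\frac{e^{-\beta}}{\vartheta_0}\Big).
$$

For $\beta\ge1$ we have $\vartheta_0<2.51<e^\beta-e^{-2\beta}$. The first entry is then controlled by
$$\xi(-\tfrac32)-1\le\frac{e^{-2\beta}}{1-e^{-3\beta}}<\frac{e^{-\beta}}{\vartheta_0}.$$
The second requires $T\ln[2\vartheta_0/(1+\vartheta_0)]<1/2$. This holds because the argument of the logarithm is below $1.44$.

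Now let $\rho_1=p'(0)$. Then $\rho_1<1$, since $\sum_{n\ge0}(n-1)e^{-\beta n^2/2}<0$. For all $u$ and $J$ we have $f(\rho_1)\le g(\rho_1)=-p(0)$.

Consider the line through $(\rho_1,-p(0))$ and $(\rho_2,(1-u)\rho_2^2+\frac1{16})$. By Eq. (S2) it lies on or above the chord of $f$. At $u=1$, its height at $\rho=1$ tends to $-p(0)$ as $\rho_2\to\infty$. Fix $\rho_2$ so that this height is strictly below $f(1)|_{u=1,J=0}$. The height is continuous in $u$, and $f(1)\ge f(1)|_{u=1,J=0}-zJ$ for $u\le1$. The strict inequality therefore persists for small $1-u$ and $J$. ∎

## IV. The reentrant boundary: proof of Theorem 3

Fix a small $\delta>0$. Constants may depend on $T,d,\delta$. We call a term *negligible* if it is $O(e^{-c\rho^2})$. The hypotheses make such terms, and also $J^4\rho^4$, of order $o(J^2)$.

*Expansion of the pressure.* Take $J_0=1/\rho$. The bound on the hopping gives $|Z_X|\le\prod_i\xi({\rm Re}\,\mu_i+z/\rho)$. Since $p'=O(\rho)$ on $(-\infty,4\rho]$, Eq. (S5) holds for all real $\mu_i\le3\rho$.

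Call $\delta\rho/2<{\rm Re}\,\mu<3\rho$, $|{\rm Im}\,\mu|<c$ the *bulk*. There $e^{-\beta\mu^2/2}\xi(\mu)-\vartheta(\mu)$ is negligible, and $|\vartheta|$ is bounded below if $c$ is small. So Eq. (S5) also holds in the bulk. In both regions,

$$
P=\tfrac12[p(\mu_e)+p(\mu_o)]+S+o(J^2),\qquad S=O(J^2\rho^2).\tag{S7}
$$

At real points of the bulk away from its ends, derivatives obey the same bounds, by Cauchy's estimate.

*The second-order term.* In the bulk, extending the sums in $G_\mu$ to all integers gives a negligible error. After this extension,

$$
G_{\mu+k}=G_\mu+k\Gamma_\mu\quad(k\in\mathbb Z),\qquad \Gamma_\mu(t)=e^{-\beta t(1-t)/2}\,\frac{\vartheta(\mu+t)}{\vartheta(\mu)}.
$$

In $S(\mu+k,\mu-k)$, the terms linear in $k$ cancel under $t\to1-t$. For $\mu=\rho+o(1)$ and $\mu\pm k$ in the bulk, $k\neq0$, this yields

$$
S(\mu+k,\mu-k)-S(\mu,\mu)=-zJ^2k^2[A+o(1)],\qquad S(\mu,\mu)=zJ^2\rho^2[A+o(1)],\tag{S8}
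$$

where $A=\frac\beta2\int_0^1\Gamma_0(t)\Gamma_0(1-t)\,dt>0$.

To evaluate $A$, note that $\Gamma_0(1-t)=\Gamma_0(t)=\langle e^{\beta t(q-1/2)}\rangle$. The integrand is therefore $\sum_r\nu_re^{-\beta t(r+1)}$. The weight $\nu_r$ equals $e^{-\beta r^2/4}$ times a factor depending only on the parity of $r$, so $e^{-\beta(r+1)}\nu_r=\nu_{-r-2}$. Integration gives

$$
A=\frac\beta2\nu_1+\sum_{r\ne-1}\frac{\nu_r}{r+1}.
$$

With $\nu_{-r}=\nu_r$ and $\sum_r\nu_r=1$, this is Eq. (8).

*The reference state.* In the bulk, $p''$ is bounded above and below by positive constants on the real axis, and $p'(k)-k$ is negligible at integers $k$. The maximizer $\mu_*$ that defines $f_0(\rho,0)$ therefore satisfies $\mu_*=\rho+O(J^2\rho^2)$. Define

$$
D(h)=P(\mu_*+h,\mu_*-h)-P(\mu_*,\mu_*).
$$

Equation (2) gives $f_0(\rho,0)-f_0(\rho,h)\le D(h)$.

Write $h=k+y$, with integer $k$ and $|y|\le1/2$. By Eq. (S3), the single-site part of $D$ is, up to a negligible term, at most

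$$
\frac{h^2}2+\frac T2\ln\frac{\vartheta(\mu_*+y)\vartheta(\mu_*-y)}{\vartheta(\mu_*)^2}\le\frac{h^2}2-cy^2.\tag{S9}
$$

In the bulk it equals the left side up to a negligible term. The inequality holds because the logarithm divided by $y^2$ is jointly continuous in $(\mu_*,y)$, and is strictly negative when $\mu_*$ is an integer.

*Lower bound on $u_c$.* Set $u=\frac12+zJ^2(A-2\beta\delta)$, with $2\beta\delta<A$. Then $1/(4u)\ge\frac12-zJ^2(A-2\beta\delta)$. It suffices to prove $D(h)\le h^2/4u$ on $[0,2u\rho]$. There are three ranges.

1. Let $h\le1/2$. Then $D$ differs from the left side of Eq. (S9) by an even function that vanishes at 0 and has second derivative $o(1)$. Thus $D\le h^2[\frac12-c+o(1)]$.

2. Let $1/2<h\le(1-\delta)\rho$. Replacing $k$ by $h$ in the first formula of Eq. (S8) costs $O(J^2\rho^2|y|)$. The term $-cy^2$ absorbs this up to $O(J^4\rho^4)=o(J^2)$. Thus $D\le h^2[\frac12-zJ^2(A+o(1))]$.

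3. Let $(1-\delta)\rho<h\le2u\rho$. The function $G_\mu(t)$ is positive and convex in $t$, with endpoint values $p'(\mu)$ and $p'(\mu)+1$. Hence
$$S(\mu_*+h,\mu_*-h)\le\frac{z\beta J^2}2(2\rho)(\delta\rho)[1+o(1)].$$
Combine this with the second formula of Eq. (S8), Eq. (S9) and $h\le\rho[1+o(1)]$. The result is $D\le h^2[\frac12-zJ^2(A-\beta\delta+o(1))]$.

In each range, $D\le h^2/4u$ for large $\rho$. Since $\delta$ is arbitrary, $u_c\ge\frac12+zJ^2[A-o(1)]$.

*Upper bound on $u_c$.* Take $h=1$. Equations (S7)–(S9) give $D(1)=\frac12-zJ^2[A+o(1)]$. The concave function $\mu\rho-P(\mu+1,\mu-1)$ has derivative $O(J^2\rho^2)$ at $\mu_*$, and its second derivative is below a negative constant nearby. Its maximum thus exceeds its value at $\mu_*$ by $O(J^4\rho^4)$. Hence $f_0(\rho,0)-f_0(\rho,1)=D(1)+o(J^2)$, and Eq. (3) gives $u_c\le\frac12+zJ^2[A+o(1)]$. ∎

## V. Zero hopping at unit filling: proof of Proposition 4

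Shifting the summation index gives $\xi(\mu+1)\ge e^{\beta(\mu+1/2)}\xi(\mu)$, and hence $g(2)\le g(1)+3/2$. Use $m=1$ in Eq. (4), together with $g(0)=0$ and Eq. (S3):

$$
u_c\le\tfrac12g(2)-g(1)\le\tfrac34-\tfrac12g(1)\le\tfrac12+\tfrac T2\ln\vartheta_0.
$$

Taking $m\to0$ instead gives $u_c\le g''(1)/2=T/(2v)$. Here $v$ is the variance of the single-site distribution $(w_n)$ with mean 1. The mean condition reads $w_0=\sum_{n\ge2}(n-1)w_n$. It implies $v\ge2w_0$ and $\sum_{n\ge2}w_n\le w_0$. Moreover, $w_1^2=e^\beta w_0w_2\le e^\beta w_0^2$. Normalization now gives $1\le w_0(2+e^{\beta/2})$, which proves the second bound in Eq. (10).

The first bound increases with $T$ and is below $0.55$ at $T=0.3$. The second is convex in $T$, and is below $0.55$ at $T=0.3$ and below $0.646$ at $T=0.6$. Therefore $u_c<0.65$ for all $0<T\le0.6$. ∎
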